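\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\TT}{{\sf T}^{3}}
\newcommand{\CT}{C_{{\sf T}^{3}}}
\newcommand{\Cd}{C_{\text{det}}}
\newcommand{\Cdyn}{C_{\text{dyn}}}
\newcommand{\etad}{\eta_{\text{det}}}
\newcommand{\AP}{\text{\sf AP}}
\newcommand{\Rx}{\text{\sf Rx}}

\begin{document}
\title{\Large{Timely Throughput of Heterogeneous Wireless Networks: A Short Proof of the Deterministic Approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-10mm}

\begin{abstract}
A wireless network with $N$ Access Points ($\AP$'s) sends packets with a common deadline over erasure channels. Lashgari and Avestimehr proved that its maximum total timely throughput $\CT$ lies strictly between $\Cd-2\sqrt{N(\Cd+N/4)}$ and $\Cd+N$, where $\Cd$ is the value of a deterministic packing problem. We give a short, self-contained proof of their theorem. The upper bound comes from counting the expected number of transmissions of each packet, and applies directly to every policy. The lower bound comes from one drift inequality: if the packets of an $\AP$ fit into the interval on average, and the most reliable ones are sent first, then the mean square of the number dropped is at most the mean of the number delivered. This also reduces the gap in the lower bound to $\sqrt{N(\Cd+N/4)}-N/2$, less than half its original value. Finally, we show that the same bounds hold when the $\AP$'s may share packets within an interval.
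\end{abstract}
\vspace{-6mm}
\begin{IEEEkeywords}
Timely throughput, heterogeneous wireless networks, deterministic relaxation, scheduling, Lyapunov drift.
\end{IEEEkeywords}

\section{\large Introduction}\label{introduction}

A packet of live video is useful only if it arrives on time. The natural measure of performance for such traffic is therefore the \emph{timely throughput} of Hou, Borkar, and Kumar \cite{QoS}, which counts only the packets that meet their deadlines. When clients can be reached through several Access Points ($\AP$'s), maximizing it involves two difficulties: the packets must be divided among the $\AP$'s, and the time needed to deliver each packet is random.

Lashgari and Avestimehr \cite{LA} showed that the second difficulty can be removed at little cost. They replace each delivery time by its mean, which gives a packing problem with optimal value $\Cd$. Their main theorem \cite[Theorem 1]{LA} states that, with $N$ $\AP$'s, the maximum total timely throughput $\CT$ satisfies
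\begin{equation}\label{original}
\Cd-2\sqrt{N\Big(\Cd+\frac N4\Big)}<\CT<\Cd+N.
\end{equation}

Their proof, the only one we know of, has three parts, given in Appendices B--D of \cite{LA}. The first shows that a greedy static policy is optimal, using earlier results on the polymatroidal structure of the single-$\AP$ throughput region. The second bounds the throughput of that policy from above by a conditional expansion in sums of geometric random variables. The third applies Chebyshev's inequality to every partial sum and estimates the total of the resulting bounds, with the small cases checked numerically.

In this paper we prove (\ref{original}) from two elementary lemmas about one $\AP$ in one interval. The first holds for every transmission rule, so we never have to identify an optimal policy. The second follows a single quantity from slot to slot, namely the amount by which the $\AP$ is behind schedule, measured in units of the packet it is currently sending. In each slot the mean square of this quantity grows by at most the probability of a delivery. Adding these increments gives the lower bound, with a better constant. Apart from the Cauchy--Schwarz inequality, the only outside tool is the strong law of large numbers, in its form for bounded martingale differences.

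{\bf Related Work:} The model, the relaxation, and the theorem are those of \cite{LA}, as is the plan of comparing each $\AP$ with one bin and combining the $\AP$'s by Cauchy--Schwarz. The relation between deliveries and transmission attempts in Lemma \ref{up} is the workload relation of \cite{QoS}. Bounding all adaptive policies by a fractional knapsack with mean sizes is an idea used by Dean, Goemans, and Vondr\'ak \cite{DGV}, and the threshold bound for a fractional knapsack goes back to Dantzig \cite{Dantzig}. Thus our upper bound is an application of known ideas. Guarantees for greedy rules in the general stochastic knapsack problem are given in \cite{DGV}, \cite{BB}, and a square-root gap for a relaxation of multi-hop deadline scheduling is given in \cite{SKM}.

Squaring a queue-like recursion is also a classical device \cite{Kingman}, \cite{TE}. What we add is the choice of the quantity to be squared, and the resulting inequality in Lemma \ref{down}, which we have not seen elsewhere.

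\section{\large Network Model and Problem Formulation}\label{model}
We recall the setting of \cite{LA}.

\subsection{Network Model and Notion of Timely Throughput}
Access Points $\AP_1,\ldots,\AP_N$ serve clients $\Rx_1,\ldots,\Rx_M$. Time is divided into intervals of $\tau$ slots. Each client requests one packet per interval. Before the interval begins, these packets are divided among the $\AP$'s according to a partition $\vec\Pi=[\mathcal I_1,\ldots,\mathcal I_N]$ of $\{1,\ldots,M\}$, whose parts may be empty.

A packet is \emph{pending} until it is delivered. In each slot, each $\AP$ may transmit one of its pending packets. A transmission from $\AP_i$ to $\Rx_j$ succeeds with probability $p_{ij}\in[0,1]$, independently of the past and of all other transmissions, and the outcome is known when the slot ends. Packets still pending after $\tau$ slots are dropped.

\begin{definition}
A \emph{scheduling policy} chooses the partitions and the transmissions as functions of the past, possibly with randomization. The \emph{greedy static policy} for a partition $\vec\Pi$ uses $\vec\Pi$ in every interval, and has each $\AP$ always transmit its pending packet with the largest success probability, breaking ties in a fixed order.
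\end{definition}

Let $A_k\in[0,M]$ be the number of packets delivered in interval $k$. The total timely throughput of a policy $\eta$ is
\begin{equation*}
\TT(\eta)\triangleq\limsup_{r\to\infty}\frac1r\sum_{k=1}^r A_k.
\end{equation*}
When this limit superior is random, $\TT(\eta)$ denotes the largest constant that it is almost surely at least. All our bounds on it hold almost surely, so this convention plays no role.

\subsection{Main Problem}
The quantity of interest is $\CT\triangleq\sup_\eta\TT(\eta)$, where the supremum is over all scheduling policies.

\section{\large Deterministic Relaxation and Statement of Main Results}\label{results}

\subsection{Deterministic Relaxation}
Give packet $j$ the \emph{size} $1/p_{ij}$ at $\AP_i$, with $1/0=\infty$. Say that a set of packets \emph{fits} at $\AP_i$ if its total size there is at most $\tau$. The relaxed problem of \cite{LA} is to pack as many packets as possible:
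\begin{equation}\label{relaxed}
\Cd\triangleq\max\Big\{\sum_{i,j}x_{ij}\ :\ \sum_{j}\frac{x_{ij}}{p_{ij}}\le\tau\ \ \forall i,\quad\sum_i x_{ij}\le1\ \ \forall j,\quad x_{ij}\in\{0,1\}\Big\},
\end{equation}
where the variables with $p_{ij}=0$ are omitted.

For a partition $\vec\Pi$, let $l_i$ be the largest cardinality of a subset of $\mathcal I_i$ that fits at $\AP_i$. The $l_i$ packets of $\mathcal I_i$ with the largest success probabilities form such a subset. These subsets together are a feasible packing, and every feasible packing extends to a partition. Hence
\begin{equation}\label{partition}
\Cd=\max_{\vec\Pi}\sum_{i=1}^N l_i.
\end{equation}
Let $\etad$ be the greedy static policy for any partition attaining this maximum.

\subsection{Main Results}
\begin{theorem}\label{maintheorem}
For all $N,M,\tau\ge1$ and all success probabilities,
\begin{equation}\label{result}
\Cd+\frac N2-\sqrt{N\Big(\Cd+\frac N4\Big)}\ \le\ \TT(\etad)\ \le\ \CT\ <\ \Cd+N.
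\end{equation}
In particular, both strict inequalities in (\ref{original}) hold.
\end{theorem}

\begin{remark}
The examples in \cite[Appendix A]{LA} show that the term $N$ in the upper bound cannot be reduced, and that the order $\sqrt{N\Cd}$ of the gap in the lower bound cannot be improved.
\end{remark}

The proof also bounds the loss from running $\etad$ in place of an optimal policy.

\begin{corollary}\label{run}
$\CT-\TT(\etad)<N+\sqrt{N\CT}$.
\end{corollary}

This sharpens \cite[Corollary 1]{LA}, which gives the bound $N+2\sqrt{N(\CT-3N/4)}$ when $\CT\ge7N/4$.

\section{\large Analysis of Approximation Gap (Proof of Theorem \ref{maintheorem})}\label{analysis}
The middle inequality in (\ref{result}) holds by definition. Each of the other two rests on a lemma about a single $\AP$ in a single interval. We write $x^+=\max(x,0)$.

\subsection{Proof of $\CT<\Cd+N$}

\begin{lemma}\label{up}
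Suppose an $\AP$ holds packets with success probabilities $p_1\ge\cdots\ge p_q$. Let $l\in\{0,\ldots,q\}$ be the largest number of them that fit, and put $\lambda=p_{l+1}$, with $p_{q+1}=0$. Under any causal transmission rule, the number $Y$ of deliveries satisfies
\begin{equation*}
E[Y]\ \le\ u\triangleq l+\lambda\Big(\tau-\sum_{j\le l}\frac1{p_j}\Big)\ <\ l+1.
\end{equation*}
\end{lemma}

\begin{proof}
Let $s_j$ be the expected number of transmissions of packet $j$, so that $\sum_j s_j\le\tau$. Each transmission is chosen before its outcome is known, and at most one transmission of packet $j$ succeeds. Summing over the slots, packet $j$ is therefore delivered with probability $p_js_j$. In particular $s_j\le1/p_j$. Since $p_j\ge\lambda$ for $j\le l$ and $p_j\le\lambda$ for $j>l$,
\begin{equation*}
E[Y]=\sum_jp_js_j\le\lambda\tau+\sum_j(p_j-\lambda)s_j\le\lambda\tau+\sum_{j\le l}\frac{p_j-\lambda}{p_j}=u.
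\end{equation*}
If $\lambda=0$, then $u=l$. Otherwise the first $l+1$ packets do not fit, so $\tau-\sum_{j\le l}1/p_j<1/\lambda$ and $u<l+1$.
\end{proof}

For a partition $\vec\Pi$, let $u_i$ be the value of $u$ at $\AP_i$, and put $U=\max_{\vec\Pi}\sum_iu_i$. There are finitely many partitions, so (\ref{partition}) gives $U<\Cd+N$.

Now fix any policy. Let $\mathcal F_k$ be the history up to the start of interval $k$, including the partition chosen for that interval. By Lemma \ref{up}, $E[A_k|\mathcal F_k]\le U$. The variables $A_k-E[A_k|\mathcal F_k]$ are uniformly bounded martingale differences, and the averages of any such sequence tend to $0$ almost surely (by Azuma's inequality \cite{Azuma} and the Borel--Cantelli lemma). Hence $\TT(\eta)\le U$ for every policy $\eta$, and $\CT\le U<\Cd+N$.

\subsection{Proof of $\Cd+\frac N2-\sqrt{N(\Cd+\frac N4)}\le\TT(\etad)$}

\begin{lemma}\label{down}
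Suppose an $\AP$ holds a set of packets that fits, and always transmits a pending packet with the largest success probability. Then the numbers $Y$ of delivered packets and $Z$ of dropped packets satisfy
\begin{equation*}
E[Z^2]\le E[Y].
\end{equation*}
\end{lemma}

\begin{proof}
For $0\le t\le\tau$, let $W_t$ be the total size of the packets pending after $t$ slots, and let $a_t$ be their largest success probability. Both are $0$ if no packet is pending. Define the \emph{lag}
\begin{equation*}
L_t\triangleq a_t\big(W_t-(\tau-t)\big)^+.
\end{equation*}
The packets fit, so $L_0=0$. Every dropped packet has size at least $1/a_\tau$, so $L_\tau=a_\tau W_\tau\ge Z$.

Let $X_t$ be the indicator of a delivery in slot $t+1$. Given the first $t$ slots, $X_t$ is Bernoulli with mean $a_t$. A delivery removes a packet of size $1/a_t$, so $a_tW_{t+1}=a_tW_t-X_t$. Since $a_{t+1}\le a_t$,
\begin{equation*}
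L_{t+1}\le\big(a_t(W_t-\tau+t)+a_t-X_t\big)^+\le|L_t+a_t-X_t|.
\end{equation*}
Square and take expectations. The cross term vanishes, because $a_t-X_t$ has mean zero given the first $t$ slots. Thus
\begin{equation*}
E[L_{t+1}^2]\le E[L_t^2]+E[a_t(1-a_t)]\le E[L_t^2]+E[X_t].
\end{equation*}
Summing over $t=0,\ldots,\tau-1$ gives $E[Z^2]\le E[L_\tau^2]\le E[Y]$.
\end{proof}

Under $\etad$, each $\AP_i$ begins with its $l_i$ most reliable packets, which fit, and sends nothing else while any of them is pending. Let $Y_i$ and $Z_i$ count the delivered and the dropped packets among these $l_i$ in one interval. Put $y=\sum_iE[Y_i]$ and $z=\sum_iE[Z_i]$, so that $y+z=\Cd$. The intervals are i.i.d., so the strong law of large numbers gives $\TT(\etad)\ge y=\Cd-z$. By Cauchy--Schwarz and Lemma \ref{down},
\begin{equation}\label{quadratic}
z^2\le N\sum_{i=1}^NE[Z_i^2]\le Ny=N(\Cd-z).
\end{equation}
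Equivalently, $(z+\frac N2)^2\le N(\Cd+\frac N4)$. This gives the left inequality in (\ref{result}) and completes the proof of Theorem \ref{maintheorem}. $\blacksquare$

Corollary \ref{run} follows from $\CT<y+z+N$, since $y\le\TT(\etad)$ and, by (\ref{quadratic}), $z\le\sqrt{Ny}\le\sqrt{N\CT}$.

\begin{remark}
The excess work $(W_t-(\tau-t))^+$ is measured in slots, and its fluctuations depend on the packet sizes, which may be arbitrarily far apart. The factor $a_t$ converts slots into packets, so that the noise in each slot is a centered Bernoulli variable. Under the greedy order this factor never increases, so a change of units never increases the lag.
\end{remark}

\section{\large Extension to Dynamic Splitting}\label{extensions}
This section is not needed for Theorem \ref{maintheorem}. In the model of \cite[Section VI-C]{LA} there is no partition: in every slot each $\AP$ may transmit any pending packet, and several $\AP$'s may transmit the same one. Let $\Cdyn\ge\CT$ be the maximum total timely throughput in that model. The numerical results in \cite{LA} suggest that $\Cdyn$ is close to $\CT$. Counting transmissions as in Lemma \ref{up} gives the following guarantee.

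\begin{theorem}\label{dynamic}
$\Cdyn<\Cd+N$. Hence (\ref{result}) holds with $\Cdyn$ in place of $\CT$.
\end{theorem}

\begin{proof}
Let $V^*$ be the value of the linear program obtained from (\ref{relaxed}) by replacing $x_{ij}\in\{0,1\}$ with $x_{ij}\ge0$. Fix a policy and an interval, and condition on the past. Credit each delivered packet to one of the $\AP$'s that transmitted it successfully. Let $x_{ij}$ be the probability that packet $j$ is credited to $\AP_i$, and let $s_{ij}$ be the expected number of times $\AP_i$ transmits it. Then $x_{ij}\le p_{ij}s_{ij}$, $\sum_js_{ij}\le\tau$, and $\sum_ix_{ij}\le1$. So $x$ is feasible for the linear program, and the expected number of deliveries is at most $V^*$. The martingale argument of Section \ref{analysis}-A gives $\Cdyn\le V^*$.

To bound $V^*$ we use the counting argument of \cite[Section V]{LA}, which follows \cite{Benders}, \cite{Trick}. Let $x^*$ be an optimal vertex, and let $n$ be the number of packets $j$ with $\sum_ix^*_{ij}=1$. Since $x^*$ is a vertex, it has at most $N+n$ positive entries. Call packet $j$ \emph{fractional} if some $x^*_{ij}$ lies in $(0,1)$. Such a packet has at least one positive entry, and at least two if it is among those $n$ packets. So there are at most $N$ fractional packets, and the sum $m$ of their entries is at most $N$.

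The entries equal to $1$ form a feasible packing of $V^*-m$ packets. If $m<N$, it follows that $V^*<\Cd+N$. If $m=N$, the fractional entries at some $\AP$ sum to at least $1$. They then occupy at least as much room there as the smallest of the corresponding packets, so that packet can be added to the packing. Hence $\Cd\ge V^*-N+1$, and again $V^*<\Cd+N$.
\end{proof}

\section{\large Conclusion}\label{conclusion}
We derived the approximation theorem of Lashgari and Avestimehr from two facts about a single $\AP$. No transmission rule gains as much as one packet, on average, over the deterministic packing. The greedy rule, applied to packets that fit, satisfies $E[Z^2]\le E[Y]$. Together these more than halve the gap in the lower bound, and the counting behind the first fact extends the theorem to coordinated $\AP$'s. We have not determined the best constant in front of $\sqrt{N\Cd}$.

\end{document}
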